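\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Weighted well-posedness of the KP-I equation]
{A short proof of weighted well-posedness for the KP-I initial-value problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

The subject of this note is the KP-I initial-value problem
\begin{equation}\label{kp}
\begin{cases}
\partial_tu+\partial_x^3u-\partial_x^{-1}\partial_y^2u+\partial_x(u^2/2)=0;\\
u(0)=\phi,
\end{cases}
\end{equation}
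for complex-valued data on $\R^2$ that have finite energy and decay in $y$. The linear part has dispersion relation
\[
\omega(\xi,\mu)=\xi^3+\mu^2/\xi .
\]

Molinet, Saut, and Tzvetkov \cite{MST} showed that Picard iteration fails for \eqref{kp} in Sobolev spaces. Koch and Tzvetkov \cite{KT} showed that the flow is not uniformly continuous on bounded subsets of the energy space. Colliander, Kenig, and Staffilani \cite{CKS} proposed to restore the iteration by also assuming $y\phi\in L^2$, but their main bilinear estimate is false by a logarithm. Colliander, Ionescu, Kenig, and Staffilani \cite{CIKS} gave the counterexample, built new spaces modeled on those of \cite{IK}, and proved Theorem \ref{main} below. We know of no other proof of that theorem. The global theory of Ionescu, Kenig, and Tataru \cite{IKT}, simplified by Guo and Molinet \cite{GM}, rests on energy estimates for real-valued solutions and does not yield it.

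We give a short proof of the theorem of \cite{CIKS}, with the same resolution space. The only dispersive estimate that we quote is the $L^4$ Strichartz inequality.

\subsection{The low-high interaction}

The product rule reduces the problem to one estimate for $\partial_x(uw)$, in which $w$ has only $L^2$ regularity and no weight. In the hardest case, a piece of $u$ with $|\xi|\approx K$ meets a piece of $w$ with $|\xi|\approx N\gg K$ and $|\mu|\approx N^2$. If $G$ is the part of the product with modulation $O(N)$, one has to sum $N^{1/2}\|G\|_{L^1_yL^2_{x,t}}$ over dyadic $K$.

In \cite{CIKS} this is done by pairing local smoothing with several maximal function estimates, after dyadic decompositions in $\mu$ of both factors. We apply instead the inequality
\begin{equation}\label{carlson}
\|G\|_{L^1_yL^2_{x,t}}^2\lesssim\|G\|_{L^2}\|yG\|_{L^2}
\end{equation}
to the product itself. (To prove it, use Cauchy--Schwarz on $|y|\le r$ and on $|y|>r$, and optimize in $r$.) Only $L^2$ bilinear estimates are then needed. Up to factors of $\log(2+K)$, transversality gives
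\[
\|G\|_{L^2}\lesssim (K/N)^{1/2}(1+K)^{-1},\qquad \|yG\|_{L^2}\lesssim (K/N)^{1/2}.
\]
These bounds suffice for $K\le1$ and just fail for $K\ge1$. The restriction on the modulation of $G$ gains a further factor $K^{-1/4}$ in the first bound, and the sum converges. The argument uses no maximal function or local smoothing estimate, and no dyadic sum in $\mu$.

Several ingredients come from earlier work, although we prove them here. Lemma \ref{atoms} recasts the representation formula \cite[Lemma 5.1]{CIKS} as a transference principle, of the kind familiar for Bourgain spaces \cite[Lemma 2.9]{Tao}. The first bound of Lemma \ref{free} is the usual bilinear Strichartz estimate; see \cite{SS} for KP-I. The second is a special case, for free waves, of the trilinear estimate in \cite[Lemma 6.1]{CIKS} and \cite{IKT}, which is combined with the first in \cite{SS}. Orthogonality in the variables $\mu/\xi\pm\sqrt3\xi$ is an idea of \cite{CIKS}, where a version of \eqref{carlson} is also used, for the maximal function of the low-frequency factor.

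\subsection{The main theorem}

The energy space $E$ and the weighted space $P$ consist of complex-valued functions on $\R^2$, with norms
\[
\|\phi\|_E=\|(1+|\xi|+|\mu/\xi|)\wh\phi\|_{L^2},\qquad \|\phi\|_P=\|(y+i)\phi\|_{L^2}.
\]
The space $F\hookrightarrow C(\R:E\cap P)$ of \cite{CIKS} is recalled in \eqref{defF}. Let $F_1$ be the space of restrictions of its elements to $\R^2\times[-1,1]$, normed by the infimum over all extensions. We write $B(r,V)$ for the open ball of radius $r$ about the origin in $V$.

\begin{theorem}[\cite{CIKS}]\label{main}
There exist $0<\overline r\le\overline R\le1$ such that, for every $\phi\in B(\overline r,E\cap P)$, exactly one $u\in B(\overline R,F_1)$ satisfies $u(0)=\phi$ and
\[
(\partial_t+\partial_x^3-\partial_x^{-1}\partial_y^2)u+\partial_x(u^2/2)=0\quad\text{in }C((-1,1):H^{-2}).
\]
The map $\phi\mapsto u$ is Lipschitz from $B(\overline r,E\cap P)$ to $B(\overline R,F_1)$.
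\end{theorem}

Section \ref{spaces} describes the spaces and section \ref{linear} treats the linear equation. In section \ref{proofthm} we derive the theorem from one dyadic estimate, Proposition \ref{dyadic}. That estimate is proved in section \ref{dyadicproof}, using the $L^2$ bounds of section \ref{L2}.

\section{The resolution spaces}\label{spaces}

We use the unitary Fourier transform, with $(\xi,\mu,\tau)$ dual to $(x,y,t)$, and write $\zeta=(\xi,\mu)$ and $\sigma=\tau-\omega(\zeta)$. The norm $\|\cdot\|_p$ is the $L^p$ norm in all variables. Let
\[
\LL=\partial_t+\partial_x^3-\partial_x^{-1}\partial_y^2,\qquad D=\partial_x^{-1}\partial_y .
\]
These operators have symbols $i\sigma$ and $\mu/\xi$. The free wave $W\phi$ is defined by $\wh{W(t)\phi}=e^{it\omega}\wh\phi$. For $\Lambda>0$, the projections $Q_{\le\Lambda}$ and $Q_{>\Lambda}$ have symbols $\mathbf 1_{|\sigma|\le\Lambda}$ and $\mathbf 1_{|\sigma|>\Lambda}$.

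Fix a smooth even $\eta_0:\R\to[0,1]$ that equals $1$ on $[-5/4,5/4]$ and vanishes outside $[-8/5,8/5]$. For $k\in\Z$ put
\[
\chi_k(s)=\eta_0(s/2^k)-\eta_0(s/2^{k-1}),\quad I_k=\{2^{k-1}\le|\xi|\le2^{k+1}\},\quad k_+=\max(k,0).
\]
Let $\eta_j=\chi_j$ for $j\ge1$, and let $P_k$ have symbol $\chi_k(\xi)$.

We quote the Strichartz estimate \cite{Saut,BS}
\begin{equation}\label{strichartz}
\|W\phi\|_{L^4(\R^3)}\lesssim\|\phi\|_{L^2(\R^2)},
\end{equation}
and the Littlewood--Paley inequality
\begin{equation}\label{LP}
\Big\|\sum_lf_l\Big\|_4^2\lesssim\sum_l\|f_l\|_4^2\quad\text{if $\wh f_l$ is supported in }\{\xi\in I_l\}.
\end{equation}
We also note that, by Cauchy--Schwarz,
\begin{equation}\label{bernstein}
\|\wh\phi\|_1\lesssim2^l(1+2^l)^{-1/2}\|\phi\|_E\quad\text{if $\wh\phi$ is supported in }\{\xi\in I_l\}.
\end{equation}

The next definitions are those of \cite{CIKS}, written in physical space. For $w\in L^2(\R^3)$ with $\wh w$ supported in $\{\xi\in I_k\}$, let
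\[
\|w\|_{X_k}=\sum_{0\le j<2k_+}2^{j/2}\|\eta_j(\sigma)\wh w\|_2+\Big[\sum_{j\ge2k_+}2^{2j-2k_+}\|\eta_j(\sigma)\wh w\|_2^2\Big]^{1/2}.
\]
For $k<100$ let $Y_k=\{0\}$. For $k\ge100$, the space $Y_k$ consists of the $w\in L^2(\R^3)$ with $\wh w$ supported in
\[
R_k=\{\xi\in I_k,\ 2^{-20}\xi^2\le|\mu|\le2^{20}\xi^2,\ |\sigma|\le|\xi|\}
\]
and with finite norm
\[
\|w\|_{Y_k}=2^{-k/2}\|(\LL-1)w\|_{L^1_yL^2_{x,t}}.
\]
Let $Z_k=X_k+Y_k$, with the usual norm of a sum. The space $F$ consists of the $u\in L^2(\R^3)$ that are supported in $|t|\le2$ and have finite norm
\begin{equation}\label{defF}
\|u\|_F^2=\sum_{k\in\Z}\Big(\|(1+2^k+2^{-k}\partial_y)P_ku\|_{Z_k}+\|(1-iy)P_ku\|_{Z_k}\Big)^2 .
\end{equation}

We shall work mostly with two unweighted spaces, $Z\subset L^2(\R^3)$ and $\NN\subset L^2(\R:H^{-1})$, defined by
\[
\|w\|_Z^2=\sum_k\|P_kw\|_{Z_k}^2,\qquad\|G\|_{\NN}=\|(\LL-1)^{-1}G\|_Z .
\]
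Likewise, $\|G\|_{\NN_k}=\|(\LL-1)^{-1}G\|_{Z_k}$. Bounded multipliers $m(\xi)$ and translations in $y$ act boundedly on $Z_k$, uniformly in $k$. Since $(1+2^k)(1+2^k+2^{-k}\partial_y)^{-1}$ is an average of translations in $y$, it follows that
\begin{equation}\label{equiv}
\|u\|_F\approx\sum_{\Gamma\in\mathcal G}\|\Gamma u\|_Z,\qquad\mathcal G=\{1,\partial_x,D,y\}.
\end{equation}
Similarly, $\|\phi\|_{E\cap P}\approx\sum_{\Gamma\in\mathcal G}\|\Gamma\phi\|_2$.

Finally, for $w\in L^2(\R^3)$ define $w^\lambda$ by $\wh{w^\lambda}(\zeta)=\wh w(\zeta,\omega(\zeta)+\lambda)$, and put $\|w\|_*=\int_\R\|w^\lambda\|_2\,d\lambda$. When this is finite,
\begin{equation}\label{foliate}
w=C\int_\R e^{i\lambda t}\,Ww^\lambda\,d\lambda .
\end{equation}
Bounded Fourier multipliers and multiplication by Schwartz functions of $t$ are bounded for $\|\cdot\|_*$. By \eqref{strichartz} and Cauchy--Schwarz,
\begin{equation}\label{star}
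\begin{gathered}
\|w\|_4\lesssim\|w\|_*,\\
\|Q_{\le\Lambda}w\|_*\lesssim\Lambda^{1/2}\|w\|_2,\qquad\|Q_{>\Lambda}w\|_*\lesssim\Lambda^{-1/2}\|\LL w\|_2 .
\end{gathered}
\end{equation}

\begin{lemma}\label{modulation}
Let $k\in\Z$ and $\Lambda\ge1$.

(a) If $\|w\|_{Z_k}\le1$, then $\|w\|_2\lesssim1$, $\|\LL w\|_2\lesssim2^{k_+}$, $\|w\|_*\lesssim1+k_+$, and
\[
\|Q_{>\Lambda}w\|_2\lesssim\min(\Lambda^{-1/2},2^{k_+}\Lambda^{-1}).
\]

(b) If $\wh G$ is supported in $\{\xi\in I_k\}$, then
\[
\|G\|_{\NN_k}\lesssim\|G\|_2,\qquad\|Q_{>\Lambda}G\|_{\NN_k}\lesssim(\Lambda^{-1/2}+2^{-k_+})\|G\|_2 .
\]
In particular $L^2(\R^3)\hookrightarrow\NN$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{modulation}]
Part (b) is read off from the definition of $X_k$. For (a), let $\beta_j=\|\eta_j(\sigma)\wh w\|_2$. Since $\|w\|_*\lesssim\sum_j2^{j/2}\beta_j$, all four bounds follow from
\begin{equation}\label{beta}
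\sup_j2^{j/2}\beta_j\lesssim1,\qquad\sum_{j\ge2k_+}2^{2j-2k_+}\beta_j^2\lesssim1 .
\end{equation}
This is clear in $X_k$. If $\|w\|_{Y_k}\le1$, we take the Fourier transform of $-i(\LL-1)w$ in $(x,t)$ and obtain
\begin{equation}\label{Yrep}
(\sigma+i)\wh w=C\int_\R e^{-iz\mu}g_z(\xi,\tau)\,dz,\qquad\int_\R\|g_z\|_2\,dz\le2^{k/2}.
\end{equation}
On $R_k$ we have $|\partial_\mu\sigma|\approx2^k$. So, for fixed $(\xi,\tau)$, the function $\eta_j(\sigma)\wh w$ is supported in a set of $\mu$ of measure $O(2^{j-k})$. Hence $\beta_j\lesssim2^{-j}2^{(j-k)/2}2^{k/2}=2^{-j/2}$. Moreover $\beta_j=0$ for $j\ge k+2$, and \eqref{beta} follows.
\end{proof}

For high frequencies we cannot afford the factor $1+k_+$ in (a), and the next lemma avoids it. An \emph{atom} is a function
\[
e^{i\lambda t}h(y)\,W\psi,\qquad\|\psi\|_2\le1,\quad\|h\|_\infty\le1,\quad\operatorname{supp}\wh h\subset[-2^{20},2^{20}],
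\]
where $\lambda\in\R$. A \emph{superposition of mass $m$} is an integral of atoms against a complex measure of total variation at most $m$. It converges in $L^2(\R^2)$ for each $t$.

\begin{lemma}\label{atoms}
Every $w\in Z_k$ is a superposition of mass $C\|w\|_{Z_k}$. If $\Lambda\ge2^{k+1}$, so is $Q_{\le\Lambda}w$, using only atoms with $|\lambda|\le\Lambda$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{atoms}]
For $w\in X_k$ use \eqref{foliate} and $\|w\|_*\lesssim\|w\|_{X_k}$. Now let $\|w\|_{Y_k}\le1$ and $N=2^k$. Then $Q_{\le\Lambda}w=w$, so it suffices to represent $w$ by atoms with $\lambda=0$.

On $R_k$ write $\tau=\omega(\xi,\nu)$ and $\mu=\nu+s$, where $\nu$ has the sign of $\mu$. This is possible because $\mu^2+\xi\sigma>0$. From $\nu^2-\mu^2=\xi\sigma$ we get $|s|\le\xi^2/|\mu|\le2^{20}$. Thus $(\xi,\nu)$ lies in
\[
S=\{\xi\in I_k,\ 2^{-21}\xi^2\le|\nu|\le2^{21}\xi^2\}.
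\]
Put $q=2\nu/\xi$, so that $|q|\approx N$ on $S$. The map $(\xi,\nu,s)\mapsto(\xi,\mu,\tau)$ is injective on $S\times[-2^{20},2^{20}]$ and has Jacobian $|q|$. In these variables $\sigma=-qs-s^2/\xi$. Fourier inversion and \eqref{Yrep} give
\begin{equation}\label{inversion}
w=C\sum_\pm\int_\R\int_{|s|\le2^{20}}e^{is(y-z)}\,W(m_s\psi_z^\pm)\,ds\,dz,
\end{equation}
where $m_s$ is the Fourier multiplier $|q|/(i-qs-s^2/\xi)$ and
\[
\wh{\psi_z^\pm}(\xi,\nu)=\mathbf 1_{S\cap\{\pm q>0\}}\,e^{-iz\nu}g_z(\xi,\omega(\xi,\nu)).
\]
A change of variables shows that $\|\psi_z^\pm\|_2\lesssim N^{-1/2}\|g_z\|_2$. Hence $\int\|\psi_z^\pm\|_2\,dz\lesssim1$.

Where $\pm q>0$, the numbers $1/m_s$ and $i/N\mp s$ differ by $O(N^{-1})$, and both have size $N^{-1}+|s|$. Therefore
\[
|m_s-(i/N\mp s)^{-1}|\lesssim N(1+N|s|)^{-2}.
\]
The right-hand side has integral $O(1)$. So this difference contributes to \eqref{inversion} a superposition of bounded mass, with $h(y)=e^{is(y-z)}$. What remains is
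\[
C\sum_\pm\int_\R h_\pm(y-z)\,W\psi_z^\pm\,dz,\qquad h_\pm(y)=\int_{|s|\le2^{20}}\frac{e^{isy}}{i/N\mp s}\,ds,
\]
and we only need $\|h_\pm\|_\infty\lesssim1$. The even part of $(i/N\mp s)^{-1}$ is a Poisson kernel, with $L^1$ norm $\pi$. The odd part contributes a multiple of
\[
\int_0^{2^{20}}\frac{\sin(sy)}{s}\cdot\frac{s^2}{s^2+N^{-2}}\,ds,
\]
which is uniformly bounded by the second mean value theorem.
\end{proof}

\begin{corollary}\label{embed}
We have $\|w\|_4+\sup_t\|w(t)\|_2\lesssim\|w\|_{Z_k}$, and the same bound holds with $Z$ in place of $Z_k$. Moreover $F\hookrightarrow C(\R:E\cap P)$, and $F_1$ is a Banach space.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{embed}]
Atoms are uniformly bounded in $L^4(\R^3)$ and in $C(\R:L^2)$, hence so is the unit ball of $Z_k$. We pass to $Z$ by \eqref{LP} and orthogonality, and to $F$ by \eqref{equiv}. The spaces $X_k$ and $Y_k$ are complete and embed in $L^2$, so the same holds for $Z_k$ and $Z$. The operators in $\mathcal G$ are closed on $L^2$, so $F$ is complete. Finally, $F_1$ is the quotient of $F$ by a closed subspace.
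\end{proof}

\section{Linear estimates}\label{linear}

Throughout, the solution of $\LL U=G$, $U(0)=\phi$ means the function
\[
U(t)=W(t)\phi+\int_0^tW(t-s)G(s)\,ds .
\]

\begin{proposition}\label{lin}
If $G$ is supported in $|t|\le5/4$, then
\[
\|\eta_0(t)U\|_F\lesssim\|\phi\|_{E\cap P}+\sum_{\Gamma\in\mathcal G}\|\Gamma G\|_{\NN}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{lin}]
We claim that if $\LL V=G+H$, with $G\in\NN$ supported in $|t|\le5/4$, then
\begin{equation}\label{lin0}
\sup_{|t|\le2}\|V(t)\|_2+\|\eta_0(t)V\|_Z\lesssim\|V(0)\|_2+\|G\|_{\NN}+\|H\|_{L^2(|t|\le2)}.
\end{equation}
Let $v=(\LL-1)^{-1}G$. By Corollary \ref{embed}, $\sup_t\|v(t)\|_2\lesssim\|G\|_{\NN}$. Since $\LL(V-v)=H-v$ and $W(t)$ is unitary, this bounds the first term in \eqref{lin0}. For the second, $\eta_0G=G$ gives
\[
(\LL-1)(\eta_0V)=G+\eta_0H+(\eta_0'-\eta_0)V,
\]
and the last two terms lie in $L^2\hookrightarrow\NN$.

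Apply \eqref{lin0} with $H=0$ to $U$, $\partial_xU$, and $DU$. Differentiating the formula for $\wh{U(t)}$ in $\mu$ shows that $\LL(yU)=yG-2DU$. So \eqref{lin0} also applies to $yU$, with $H=-2DU$. The proposition follows from \eqref{equiv}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofthm}

The following dyadic estimate is proved in sections \ref{L2} and \ref{dyadicproof}.

\begin{proposition}\label{dyadic}
Let $k\ge100$, $-k\le l\le k-20$, and $|k'-k|\le1$. Put $N=2^k$ and $K=2^l$. Suppose that $w\in Z_{k'}$ and that $\wh a$ is supported in $A\times\R$, where
\[
A=\{\xi\in I_l,\ |\mu|\le2^{-19}KN\}.
\]
Then
\[
N\|P_k(aw)\|_{\NN_k}\lesssim2^{-|l|/8}M(a)\|w\|_{Z_{k'}},
\]
where $M(a)=(1+K)\|a\|_*+\|Da\|_*+\|ya\|_*+\|\LL a\|_2$.
\end{proposition}

Fix a smooth function $\gamma(t)$ that equals $1$ on $[-1,1]$ and is supported in $[-5/4,5/4]$. Let $T(u,w)=\gamma\,\partial_x(uw)$.

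\begin{proposition}\label{bilinear}
For $u\in F$ and $w\in Z$ we have $\|T(u,w)\|_{\NN}\lesssim\|u\|_F\|w\|_Z$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{bilinear}]
Let $\|u\|_F=\|w\|_Z=1$. We must bound
\[
\sum_k2^{2k}\|P_k(\gamma uw)\|_{\NN_k}^2 .
\]
We use Lemma \ref{modulation}(b) and Corollary \ref{embed} without comment. The terms with $k<100$ contribute at most $C\|u\|_4^2\|w\|_4^2\lesssim1$.

For $k\ge100$, put $u_l=\gamma P_lu$ and $\wh{a_{k,l}}=\eta_0(2^{20-k-l}\mu)\wh{u_l}$, and write
\[
\gamma u=b_k+c_k+d_k+\sum_{l=-k}^{k-20}a_{k,l},
\]
where
\[
b_k=\sum_{l>k-20}u_l,\qquad c_k=\sum_{l<-k}u_l,\qquad d_k=\sum_{l=-k}^{k-20}(u_l-a_{k,l}).
\]
By \eqref{LP},
\[
\sum_k2^{2k}\|b_kw\|_2^2\lesssim\sum_k2^{2k}\sum_{l>k-20}\|u_l\|_4^2\lesssim\sum_l2^{2l}\|P_lu\|_{Z_l}^2\lesssim1 .
\]

In the other terms, the projection $P_k$ lets us replace $w$ by $\sum_{|k'-k|\le1}P_{k'}w$. It is therefore enough to bound each of them by $C2^{-k}\|P_{k'}w\|_{Z_{k'}}$ in $\NN_k$.

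By \eqref{bernstein}, $\|c_k\|_\infty\lesssim2^{-k}$, and we put $P_{k'}w$ in $L^2$. Next, $(1-\eta_0(s))/s$ belongs to $H^1(\R)$, so it is the Fourier transform of an integrable function. Hence
\[
\|u_l-a_{k,l}\|_4\lesssim2^{-k-l}\|\partial_yu_l\|_4\lesssim2^{-k}\|P_lDu\|_{Z_l}.
\]
Then \eqref{LP} gives $\|d_k\|_4\lesssim2^{-k}$, and we put $P_{k'}w$ in $L^4$.

Finally, $a_{k,l}$ has the Fourier support required in Proposition \ref{dyadic}. Since $k+l\ge0$, the cutoff $\eta_0(2^{20-k-l}\mu)$ has a bounded derivative. Thus
\[
\begin{split}
M(a_{k,l})&\lesssim(1+2^l)\|P_lu\|_*+\|P_lDu\|_*+\|P_l(yu)\|_*+\|\LL P_lu\|_2+\|P_lu\|_2\\
&\lesssim1+l_+,
\end{split}
\]
by Lemma \ref{modulation}(a) and \eqref{equiv}. We conclude with Proposition \ref{dyadic}, because $\sum_l2^{-|l|/8}(1+l_+)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $u,v\in F$ the product rule gives
\[
\begin{split}
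\partial_xT(u,v)&=T(u,\partial_xv)+T(v,\partial_xu),\\
yT(u,v)&=T(u,yv),\\
DT(u,v)&=T(u,Dv)+T(v,Du)-\gamma(\partial_xu\,Dv+\partial_xv\,Du).
\end{split}
\]
To justify these identities, truncate $u$ and $v$ in $\xi$ and pass to the limit, using that $\Gamma u,\Gamma v\in L^4$ for all $\Gamma\in\mathcal G$. The same fact puts the last term in $L^2\hookrightarrow\NN$. By Proposition \ref{bilinear} and \eqref{equiv},
\begin{equation}\label{full}
\sum_{\Gamma\in\mathcal G}\|\Gamma T(u,v)\|_{\NN}\lesssim\|u\|_F\|v\|_F .
\end{equation}

For $u\in F_1$ and $|t|\le1$ define
\[
\Phi_\phi(u)(t)=W(t)\phi-\frac12\int_0^tW(t-s)\,\partial_x(u^2)(s)\,ds .
\]
Apply Proposition \ref{lin} and \eqref{full} to extensions in $F$, and take the infimum over extensions. We obtain a constant $C\ge1$ such that
\[
\|\Phi_\phi(u)-\Phi_{\phi'}(u')\|_{F_1}\le C\|\phi-\phi'\|_{E\cap P}+C(\|u\|_{F_1}+\|u'\|_{F_1})\|u-u'\|_{F_1}.
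\]
Take $\overline R=1/(4C)$ and $\overline r=\overline R/(2C)$, and note that $\Phi_0(0)=0$. For $\phi\in B(\overline r,E\cap P)$, the map $\Phi_\phi$ sends the closed ball of radius $\overline R$ into $B(\overline R,F_1)$, and contracts it by the factor $1/2$. So it has exactly one fixed point there. Two such fixed points satisfy $\|u-u'\|_{F_1}\le2C\|\phi-\phi'\|_{E\cap P}$.

If $u\in C([-1,1]:E)$, then $\partial_x^3u$, $\partial_x^{-1}\partial_y^2u$, and $u\,\partial_xu$ are continuous with values in $H^{-2}$; for the last one use $L^1(\R^2)\hookrightarrow H^{-2}$. Thus the initial-value problem in the theorem is equivalent to $u=\Phi_\phi(u)$.
\end{proof}

\section{An $L^2$ bilinear estimate}\label{L2}

We keep the notation of Proposition \ref{dyadic}, and add the sets
\[
\begin{split}
B&=\{N/2\le|\xi|\le2N,\ 2^{-6}N^2\le|\mu|\le2^6N^2\},\\
B'&=\{N/4\le|\xi|\le4N,\ 2^{-7}N^2\le|\mu|\le2^7N^2\}.
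\end{split}
\]
Let $\Pi$ be the projection with symbol $\mathbf 1_B(\zeta)$.

For $\zeta=\zeta_1+\zeta_2$, write $\theta_i=\mu_i/\xi_i$ and $\theta=\mu/\xi$. The resonance function $\Omega=\omega(\zeta_1)+\omega(\zeta_2)-\omega(\zeta)$ satisfies
\begin{equation}\label{Omega}
\Omega=\frac{\xi_1\xi_2}{\xi}\big[(\theta_1-\theta_2)^2-3\xi^2\big]=\xi\xi_1\xi_2\Big[\frac{(\theta-\theta_1)^2}{\xi_2^2}-3\Big].
\end{equation}
For $\zeta_1\in A$ we have
\begin{equation}\label{small}
|\xi_1|\le2^{-19}N,\qquad|\theta_1|\le2^{-18}N,\qquad|\mu_1|\le2^{-39}N^2 .
\end{equation}

\begin{lemma}\label{free}
Let $\wh\phi$ be supported in $A$ and $\wh\psi$ in $B'$, and let $\Lambda>0$. Then
\begin{align}
\|W\phi\,W\psi\|_2&\lesssim(K/N)^{1/2}\|\phi\|_2\|\psi\|_2,\label{free1}\\
\|Q_{\le\Lambda}(W\phi\,W\psi)\|_2&\lesssim\Big(\frac{\Lambda}{KN^2}\Big)^{1/2}\|\phi\|_2\|\psi\|_2.\label{free2}
\end{align}
\end{lemma}

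\begin{proof}[Proof of Lemma \ref{free}]
By duality we have to bound
\[
J(\phi,\psi)=\iint|\wh\phi(\zeta_1)|\,|\wh\psi(\zeta_2)|\,f(\zeta,\Omega)\,d\zeta_1d\zeta_2,
\]
where $f\ge0$ and $\|f\|_2=1$. For \eqref{free2}, we may assume that $f(\zeta,\sigma)=0$ when $|\sigma|>\Lambda$.

For fixed $\zeta$ and $\xi_1$, the function $\Omega$ is quadratic in $\mu_1$. On the supports, $|\partial_{\mu_1}\Omega|=2|\theta_1-\theta_2|\gtrsim N$, by \eqref{small} and $|\theta_2|\ge2^{-9}N$. So the integral of $f(\zeta,\Omega)^2$ over the relevant $\mu_1$ is at most $CN^{-1}\|f(\zeta,\cdot)\|_2^2$. Suppose that, for each $\zeta$, the supports of $\wh\phi$ and $\wh\psi$ confine $\xi_1$ to a set of measure at most $\ell$. Then Cauchy--Schwarz gives
\begin{equation}\label{CS}
J(\phi,\psi)\lesssim(\ell/N)^{1/2}\|\phi\|_2\|\psi\|_2 .
\end{equation}
We can always take $\ell=4K$, which proves \eqref{free1}.

For \eqref{free2}, let $p_i^\pm=\theta_i\pm\sqrt3\,\xi_i$. By \eqref{Omega},
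\[
\Omega=\frac{\xi_1\xi_2}{\xi}(p_1^+-p_2^-)(p_1^--p_2^+).
\]
The last two factors differ by $2\sqrt3\,\xi$, so one of them has size at least $|\xi|$. Hence $|\Omega|\le\Lambda$ forces $|p_1^\pm-p_2^\mp|\le\epsilon$ for one choice of sign, where $\epsilon=8\Lambda/(KN)$.

Fix that sign. For $m\in\Z$, let $\wh\phi_m$ and $\wh\psi_m$ be the restrictions of $\wh\phi$ and $\wh\psi$ to the sets $|p_1^\pm-m\epsilon|\le2\epsilon$ and $|p_2^\mp-m\epsilon|\le2\epsilon$. The corresponding part of $J(\phi,\psi)$ is at most $\sum_mJ(\phi_m,\psi_m)$. On the supports of $\wh\phi_m$ and $\wh\psi_m$, the identity
\[
\mu=\xi_1p_1^\pm+\xi_2p_2^\mp\pm\sqrt3\,\xi(\xi-2\xi_1)
\]
and the bounds $|\xi_1|,|\xi_2|\lesssim|\xi|$ give
\[
\mu/\xi=m\epsilon\pm\sqrt3(\xi-2\xi_1)+O(\epsilon).
\]
Thus $\zeta$ and $m$ determine $\xi_1$ up to $O(\epsilon)$. By \eqref{CS} with $\ell\approx\epsilon$, and bounded overlap,
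\[
\sum_mJ(\phi_m,\psi_m)\lesssim(\epsilon/N)^{1/2}\sum_m\|\phi_m\|_2\|\psi_m\|_2\lesssim(\epsilon/N)^{1/2}\|\phi\|_2\|\psi\|_2 .
\]
This is \eqref{free2}.
\end{proof}

\begin{corollary}\label{transfer}
Let $\wh a$ be supported in $A\times\R$ and $\wh v$ in $B\times\R$. Let $w\in Z_{k'}$ and $\Lambda\ge4N$. Then
\begin{align}
\|av\|_2&\lesssim(K/N)^{1/2}\|a\|_*\|v\|_*,\label{T0}\\
\|\Pi(aw)\|_2&\lesssim(K/N)^{1/2}\|a\|_*\|w\|_{Z_{k'}},\label{T1}\\
\|\Pi Q_{\le N}(Q_{\le\Lambda}a\cdot Q_{\le\Lambda}w)\|_2&\lesssim\Big(\frac{\Lambda}{KN^2}\Big)^{1/2}\|a\|_*\|w\|_{Z_{k'}}.\label{T2}
\end{align}
\end{corollary}

\begin{proof}[Proof of Corollary \ref{transfer}]
The bound \eqref{T0} follows from \eqref{foliate} and \eqref{free1}. For the other two, expand $a$ by \eqref{foliate} and $w$ by Lemma \ref{atoms}. It then suffices to treat a product
\[
e^{i\lambda t}h(y)\,W\phi\,W\psi,
\]
with $\wh\phi$ supported in $A$ and $h$ as in an atom. In \eqref{T2} we also have $|\lambda|\le2\Lambda$.

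By \eqref{small} and the support of $\wh h$, only the restriction of $\wh\psi$ to $B'$ contributes after we apply $\Pi$. Since $|h|\le1$, the bound \eqref{T1} follows from \eqref{free1}.

Multiplication by $e^{i\lambda t}h(y)$ moves $\tau$ by $\lambda$ and $\mu$ by at most $2^{20}$. At the frequencies involved $|\partial_\mu\omega|\lesssim N$, so it moves $\sigma$ by $O(\Lambda)$. Hence only $Q_{\le C\Lambda}(W\phi\,W\psi)$ contributes after we apply $Q_{\le N}$, and \eqref{T2} follows from \eqref{free2}.
\end{proof}

\section{The dyadic bilinear estimate}\label{dyadicproof}

\begin{proof}[Proof of Proposition \ref{dyadic}]
Let $M(a)=\|w\|_{Z_{k'}}=1$. By \eqref{star}, and by \eqref{bernstein} applied to each $a^\lambda$,
\begin{equation}\label{abounds}
\|a\|_4\lesssim\|a\|_*\le(1+K)^{-1},\qquad\|a\|_\infty\lesssim\|\wh a\|_1\lesssim K(1+K)^{-1/2}.
\end{equation}
We shall use, for two different values of $\Lambda$, the identity
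\begin{equation}\label{split}
aw=Q_{\le\Lambda}a\cdot Q_{\le\Lambda}w+Q_{>\Lambda}a\cdot w+Q_{\le\Lambda}a\cdot Q_{>\Lambda}w .
\end{equation}

Choose a smooth $\rho:\R\to[0,1]$ that equals $1$ for $2^{-5}\le|s|\le2^5$ and is supported in $2^{-6}\le|s|\le2^6$. Write $P_k(aw)=G_1+G_2+G_3$, where $\wh G_i=m_i\,\wh{aw}$ and
\[
\begin{split}
m_1&=\chi_k(\xi)\,[1-\rho(\mu/N^2)],\\
m_2&=\chi_k(\xi)\,\rho(\mu/N^2)\,[1-\eta_0(4\sigma/N)],\\
m_3&=\chi_k(\xi)\,\rho(\mu/N^2)\,\eta_0(4\sigma/N).
\end{split}
\]

\medskip
\emph{The nonresonant part $G_1$.} Let $\zeta_1\in A$, and let $\zeta=\zeta_1+\zeta_2$ lie in the support of $m_1$. Then $N/4\le|\xi_2|\le4N$, and either $|\theta|\le N/16$ or $|\theta|\ge16N$. By \eqref{small}, the ratio $|\theta-\theta_1|/|\xi_2|$ is at most $1$ or at least $2$. So \eqref{Omega} gives
\begin{equation}\label{nonres}
|\Omega|\ge|\xi\xi_1\xi_2|\ge KN^2/16 .
\end{equation}

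Take $\Lambda=KN^2/64$. By Lemma \ref{modulation}(b), \eqref{abounds}, and Corollary \ref{embed},
\[
\begin{split}
N\|Q_{>\Lambda}G_1\|_{\NN_k}&\lesssim(1+K^{-1/2})\min(\|a\|_\infty\|w\|_2,\|a\|_4\|w\|_4)\\
&\lesssim(1+K^{-1/2})\min(K,K^{-1})\lesssim2^{-|l|/2}.
\end{split}
\]
We estimate $Q_{\le\Lambda}G_1$ in $L^2$. The first term of \eqref{split} contributes nothing to it, because three modulations of size at most $\Lambda$ would give $|\Omega|\le3\Lambda$, contrary to \eqref{nonres}. For the second term, Bernstein's inequality and $|A|\lesssim K^2N$ give
\[
\begin{split}
N\|Q_{>\Lambda}a\cdot w\|_2&\le N\|Q_{>\Lambda}a\|_{L^2_tL^\infty_{x,y}}\|w\|_{L^\infty_tL^2_{x,y}}\\
&\lesssim N|A|^{1/2}\Lambda^{-1}\|\LL a\|_2\lesssim N^{-1/2}.
\end{split}
\]
This is at most $2^{-|l|/2}$, since $|l|\le k$. For the third term, \eqref{abounds} and Lemma \ref{modulation}(a) give
\[
N\|\wh a\|_1\|Q_{>\Lambda}w\|_2\lesssim K(1+K)^{-1/2}\min(K^{-1/2},K^{-1})\lesssim2^{-|l|/2}.
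\]
Thus $N\|G_1\|_{\NN_k}\lesssim2^{-|l|/2}$.

\medskip
\emph{The resonant part with high modulation, $G_2$.} The symbol $m_2$ is supported where $\zeta\in B$ and $|\sigma|>N/4$. By Lemma \ref{modulation}(b) and \eqref{T1},
\[
N\|G_2\|_{\NN_k}\lesssim N^{1/2}\|\Pi(aw)\|_2\lesssim K^{1/2}(1+K)^{-1}\le2^{-|l|/2}.
\]

\medskip
\emph{The resonant part with low modulation, $G_3$.} The symbol $m_3$ is supported in $R_k$, so we may use the $Y_k$ norm. By \eqref{carlson},
\begin{equation}\label{Ystep}
N\|G_3\|_{\NN_k}\le N^{1/2}\|G_3\|_{L^1_yL^2_{x,t}}\lesssim N^{1/2}\|G_3\|_2^{1/2}\|yG_3\|_2^{1/2}.
\end{equation}
On $B$ we have $|\partial_\mu\sigma|\lesssim N$, so $|\partial_\mu m_3|\lesssim1$. The Fourier transform of $ya$ is also supported in $A\times\R$. Hence \eqref{T1} gives
\begin{equation}\label{weight}
\|yG_3\|_2\lesssim\|\Pi(aw)\|_2+\|\Pi(ya\cdot w)\|_2\lesssim(K/N)^{1/2}.
\end{equation}
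We claim that
\begin{equation}\label{gain}
\|G_3\|_2\le\|\Pi Q_{\le N}(aw)\|_2\lesssim N^{-1/2}\min(K^{1/2},K^{-3/4}).
\end{equation}
Inserting \eqref{weight} and \eqref{gain} in \eqref{Ystep} yields
\[
N\|G_3\|_{\NN_k}\lesssim\min(K^{1/2},K^{-1/8})\le2^{-|l|/8},
\]
as required.

It remains to prove \eqref{gain}. For $K\le1$ it follows from \eqref{T1}. For $K>1$, use \eqref{split} with $\Lambda=4K^{3/2}N$. By \eqref{T2} and \eqref{abounds}, the first term contributes at most
\[
C\Big(\frac{\Lambda}{KN^2}\Big)^{1/2}K^{-1}\approx N^{-1/2}K^{-3/4}.
\]
By \eqref{star}, the second contributes at most
\[
\|Q_{>\Lambda}a\|_4\|w\|_4\lesssim\Lambda^{-1/2}\approx N^{-1/2}K^{-3/4}.
\]
We test the third against a function $v=\Pi Q_{\le N}v$ with $\|v\|_2=1$. Then $\|v\|_*\lesssim N^{1/2}$ by \eqref{star}. Lemma \ref{modulation}(a) and \eqref{T0} give
\[
\begin{split}
\Big|\int Q_{\le\Lambda}a\cdot Q_{>\Lambda}w\cdot\overline v\Big|&\le\|Q_{>\Lambda}w\|_2\,\|Q_{\le\Lambda}a\cdot v\|_2\\
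&\lesssim\Lambda^{-1/2}(K/N)^{1/2}K^{-1}N^{1/2}\approx N^{-1/2}K^{-5/4}.
\end{split}
\]
This proves \eqref{gain}, and with it Proposition \ref{dyadic} and Theorem \ref{main}.
\end{proof}

\end{document}
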